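\documentclass{amsart}

\usepackage{amssymb, latexsym, url}

\newcommand{\Om}{\Omega}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Wo}{\mathcal{W}^{\circ}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Mal'tsev products that are varieties]{Semilattice sums and Mal'tsev products\\ that are varieties}
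\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Mal'tsev product of varieties, semilattice sums, idempotent varieties, regular and irregular identities, congruence $3$-permutability}

\subjclass[2020]{08B05, 08C15, 08A30}

\begin{abstract}
Bergman, Penza and Romanowska proved that the Mal'tsev product $\V\circ\Sl$ of a strongly irregular variety $\V$ and the variety $\Sl$ of semilattices is a variety. We determine all varieties $\V$ of a plural type for which this conclusion holds. More generally, we give a necessary and sufficient condition for $\V\circ\W$ to be a variety when $\V$ is arbitrary and $\W$ is idempotent, or just term idempotent. If $\V$ is idempotent or locally finite, then, apart from degenerate cases, the condition amounts to three identities in two ternary terms. In particular, for a proper subvariety $\V$ of the variety of all idempotent algebras, $\V\circ\V$ is a variety precisely when $\V$ is congruence $3$-permutable.
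\end{abstract}

\maketitle

Let $\V$ and $\W$ be varieties of $\Om$-algebras, where $\Om$ has no nullary symbols and has a symbol of arity at least two. An algebra belongs to the \emph{Mal'tsev product} $\V\circ\W$ if it has a congruence whose quotient lies in $\W$, and whose classes lie in $\V$ whenever they are subalgebras. Mal'tsev \cite{M67} showed that $\V\circ\W$ is closed under subalgebras and direct products. So it is a variety exactly when it is closed under homomorphic images.

Our starting point is a theorem of Bergman, Penza and Romanowska \cite[Thm.~5.3]{BPR} on the case where $\W$ is the variety $\Sl$ of semilattices: if $\V$ satisfies an identity $t(x,y)=x$ in which $y$ occurs, then $\V\circ\Sl$ is a variety. Those authors asked what happens for the other varieties $\V$, regular or irregular. In this paper we obtain necessary and sufficient conditions, both for $\Sl$ and for all other idempotent second factors.

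The main result, Theorem~\ref{T:main}, applies to every $\V$ and every term idempotent $\W$ (see Definition~\ref{D:ti}; all idempotent varieties qualify). Let $\Wo$ be the class of idempotent members of $\W$. The theorem asserts that, unless $\V\circ\W=\W$, the product is a variety if and only if $\V$ is closed under a certain gluing of algebras over members of $\Wo$. It also expresses this property through an equational base of $\V$. Two explicit classifications follow.

The first (Theorem~\ref{T:terms}) concerns varieties $\V$ that satisfy a nontrivial identity with no subterm of the form $\omega(w,\dots,w)$. These include all locally finite varieties, all varieties of semigroups, and all idempotent varieties but the largest. For such a $\V$, a product $\V\circ\W\neq\W$ is a variety if and only if there are terms $f$ and $g$ with
\begin{equation}\label{E:M}
\V\models f(x,y,y)=x,\qquad \Wo\models f(x,x,y)=g(x,y,y),\qquad \V\models g(x,x,y)=y. \tag{M}
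\end{equation}

The second (Theorem~\ref{T:S}) concerns $\V\circ\Sl$, with no assumption on $\V$. Call a unary term $s$ a \emph{core term} if $\V$ satisfies an identity $t(x,y)=s(x)$ in which $t$ contains both variables. Then $\V\circ\Sl$ is a variety if and only if $\V$ can be defined by one-variable identities together with identities obtained from those of $\V$ by substituting core terms for all variables. The theorem of \cite{BPR} is the case in which $x$ itself is a core term.

The closest earlier work is by Penza and Romanowska \cite{PR1,PR2}, who introduced term idempotent varieties. Their Theorem~4.1 in \cite{PR2} states that $\V\circ\W$ is a variety if $\W$ is term idempotent and there are terms $f,g$ such that $f(x,x,y)$ is a term idempotent of $\W$ and
\begin{equation}\label{E:PR}
\V\models f(x,y,y)=x,\qquad \W\models f(x,x,y)=g(x,x,y),\qquad \V\models g(x,x,y)=y. \tag{PR}
\end{equation}
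It extends the theorem of \cite{BPR} and a theorem of Bergman \cite{B20} on congruence permutable varieties. Condition \eqref{E:M} is a variant of \eqref{E:PR} that follows the pattern of the Hagemann--Mitschke identities \cite{HM73}. It is implied by \eqref{E:PR} (replace $g$ by $g(x,x,z)$), and is strictly weaker (Example~\ref{Ex:impl}). Penza's thesis \cite{P23}, which we have not been able to consult, is also devoted to sufficient conditions, and we claim no priority for the sufficiency of \eqref{E:M}. Our main contribution is necessity. The negative results known to us are particular ones: $\V\circ\Sl$ is not a variety when $\V$ is a regular variety of commutative groupoids \cite[Cor.~4.14]{BPR}, or the variety of constant semigroups \cite[\S5]{PR2}.

After the preliminaries, Section~\ref{S:covers} introduces covers and proves the main result. Sections~\ref{S:terms} and~\ref{S:S} derive the two classifications. Section~\ref{S:ex} collects examples and completes the answers to the three problems posed in \cite{BPR}. The last section describes what remains open.

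For universal algebra we refer to \cite{CB12}, and for semilattice sums to \cite{RS02}. Statements of \cite{BPR} are numbered as in the arXiv version.

\section{Background}

Throughout, the type is \emph{plural}: $\Om$ has no nullary symbols and has a symbol of arity at least two. The empty algebra is allowed, and belongs to every variety. We write $F_\V(X)$ for the free $\V$-algebra over $X$, and often denote its elements by terms. The number of occurrences of symbols in a term $t$ is $|t|$, and the \emph{length} of an identity $u=v$ is $|u|+|v|$. The identity is \emph{nontrivial} if $u$ and $v$ are different terms.

An identity is \emph{regular} if its two sides contain the same variables. A variety is \emph{regular} if all its identities are regular, and \emph{irregular} otherwise. It is \emph{strongly irregular} if it satisfies $t(x,y)=x$ for a term $t$ containing both variables. The regular identities define the variety $\Sl$. Its members are semilattices in which each basic operation is the product of its arguments.

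An element $a$ is \emph{idempotent} if $\{a\}$ is a subalgebra. The variety of all algebras whose elements are all idempotent is denoted by $\I$, and $\Wo=\W\cap\I$. The \emph{$\W$-replica congruence} $\varrho$ of an algebra is its least congruence with quotient in $\W$. A congruence class is a subalgebra precisely when it is an idempotent of the quotient. Hence $A\in\V\circ\W$ if and only if each $\varrho$-class of $A$ that is a subalgebra lies in $\V$. Both $\V$ and $\W$ are contained in $\V\circ\W$.

\begin{definition}[\cite{PR2}]\label{D:ti}
A term $r$ is a \emph{term idempotent} of $\W$ if $\W$ satisfies $\omega(r,\dots,r)=r$ for all $\omega\in\Om$. The variety $\W$ is \emph{term idempotent} if both sides of each of its nontrivial identities are term idempotents.
\end{definition}

\begin{lemma}\label{L:ti}
Let $\W$ be term idempotent. A non-idempotent element of $F_\W(X)$ is represented by only one term. If one of $q_1,\dots,q_n\in F_\W(X)$ is idempotent, then so is $\omega(q_1,\dots,q_n)$.
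\end{lemma}

\begin{proof}
The first assertion restates the definition. An idempotent $q_i$ is represented by more than one term. Hence so is $\omega(q_1,\dots,q_n)$.
\end{proof}

\begin{definition}
A term is \emph{reduced} if it has no subterm of the form $\omega(w,\dots,w)$. An identity is \emph{reduced} if both its sides are.
\end{definition}

Each term is $\I$-equivalent to a reduced one. So every proper subvariety of $\I$ satisfies a nontrivial reduced identity. The same holds for every locally finite variety, as there are infinitely many reduced terms in two variables.

Our criteria will set aside the case $\V\circ\W=\W$, in which the product is obviously a variety. For idempotent $\W$ it is easy to say when this case occurs.

\begin{lemma}\label{L:deg}
Let $\W$ be idempotent. Then $\V\circ\W=\W$ if and only if $\V$ is trivial or $\V\subseteq\W=\I$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Assume that $\V\circ\W=\W$ and that $\V$ is nontrivial. Then $\V\subseteq\W$, so $\V$ is idempotent and $\W$ is nontrivial. Suppose that $\W\ne\I$. Let $r=r'$ be a shortest nontrivial reduced identity of $\W$, with $|r|\geq|r'|$. Then $r$ has the form $\omega(r_1,\dots,r_n)$. By minimality, the $r_i$ are not all $\W$-equivalent. Moreover, $r'$ has no subterm $\omega(r_1',\dots,r_n')$ with each $r_i'$ equivalent to $r_i$ in $\W$. Otherwise minimality would make $r_i'$ and $r_i$ the same term for each $i$, and $r$ would be a subterm of $r'$, which is impossible.

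Take $E\in\V$ with two different elements $e,e'$. Alter the direct product $F_\W(X)\times E$ by letting $\omega$ take the value $(r,e')$ at all tuples with first coordinates $r_1,\dots,r_n$. The kernel of the first projection shows that the new algebra lies in $\V\circ\W$. Under the assignment $x\mapsto(x,e)$, the term $r$ takes the value $(r,e')$, while $r'$ takes the value $(r',e)$. So the algebra is not in $\W$, a contradiction.
\end{proof}

\section{Covers and the Mal'tsev product $\V\circ\W$}\label{S:covers}

Fix a variety $\V$. For $R\subseteq Q\times A$ and $q\in Q$, the \emph{fibre} of $R$ over $q$ is the set $R[q]=\{a\mid (q,a)\in R\}$. If $R$ is a subalgebra and $q$ is idempotent, then $R[q]$ is a subalgebra of $A$.

\begin{definition}
A \emph{$\W$-cover} of an algebra $A$ is a subalgebra $R\leq Q\times A$, with $Q\in\W$, such that $A$ is the union of the fibres and each fibre over an idempotent lies in $\V$. The cover is \emph{connected} if the transitive closure of
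\begin{equation*}
T(R)=\bigcup_{q\in Q}R[q]\times R[q]
\end{equation*}
is $A\times A$. For an idempotent variety $\U$, we say that $\V$ is \emph{$\U$-closed} if every algebra with a connected $\U$-cover belongs to $\V$.
\end{definition}

Thus a $\U$-cover resembles a decomposition into $\V$-algebras over a member of $\U$, except that the summands may overlap. The relation $T(R)$ is a reflexive and symmetric subalgebra of $A^2$, so its transitive closure is a congruence. The next lemma recasts the descriptions of $\HH(\V\circ\W)$ and of $\varrho$ given in \cite[\S2 and Prop.~3.2]{PR1}.

\begin{lemma}\label{L:cover}
An algebra $A$ lies in $\HH(\V\circ\W)$ if and only if it has a $\W$-cover. In that case the subalgebra $R_A$ of $F_\W(A)\times A$ generated by the pairs $(a,a)$ is a $\W$-cover, and $\varrho$ is the transitive closure of $T(R_A)$.
\end{lemma}

\begin{proof}
A cover $R$ lies in $\V\circ\W$, by the kernel of its first projection, and it maps onto $A$. Conversely, if $\varphi$ maps $B\in\V\circ\W$ onto $A$, then the pairs $(b/\varrho,\varphi(b))$ form a cover.

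Given a cover $R\le Q\times A$, choose a homomorphism $\psi\colon F_\W(A)\to Q$ with $(\psi(a),a)\in R$ for all $a\in A$. Then $R_A[w]\subseteq R[\psi(w)]$ for each $w$, so $R_A$ is a cover. Finally, $T(R_A)$ consists of the pairs $(r(\ba),r'(\ba))$ with $\W\models r=r'$, and these pairs generate $\varrho$.
\end{proof}

For the rest of this section, $\W$ is term idempotent.

\begin{proposition}\label{P:suff}
If $\V$ is $\Wo$-closed, then $\V\circ\W$ is a variety.
\end{proposition}

\begin{proof}
Let $A\in\HH(\V\circ\W)$, and let $K$ be a $\varrho$-class that is a subalgebra with more than one element. Each fibre of $R_A$ is nonempty and lies in a single $\varrho$-class. Let $N$ be the set of idempotents $q\in F_\W(A)$ with $R_A[q]\subseteq K$. By Lemma~\ref{L:ti}, $N$ is a subalgebra, so $N\in\Wo$. By the same lemma, the fibres over non-idempotents are singletons. Hence Lemma~\ref{L:cover} shows that $R_A\cap(N\times K)$ is a connected $\Wo$-cover of $K$. So $K\in\V$, and $A\in\V\circ\W$.
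\end{proof}

For the converse we have to place an algebra with a connected cover inside a single replica class. The following lemma is needed only when $\W$ is not idempotent.

\begin{lemma}\label{L:roots}
Assume that $\W$ satisfies a nontrivial identity, and let $R\leq Q\times E$ be a $\W$-cover. Then $E$ is a subalgebra of some $E'\in\HH(\V\circ\W)$ such that $a/\varrho$ is an idempotent of $E'/\varrho$ whenever $a\in R[q]$ with $q$ idempotent.
\end{lemma}

\begin{proof}
Let $Z=\{(q,a)\in R\mid q\text{ is idempotent}\}$. If $\W$ is idempotent or $Z$ is empty, take $E'=E$. Otherwise regard $Z$ as a set of variables, and let $N$ be the set of terms over $Z$ that are not term idempotents. Let $p(x)$ be a shortest unary term idempotent. For $z\in Z$, the term $p(z)$ is not a variable, and its proper subterms lie in $N$. The two projections of $Z$ extend to homomorphisms $\kappa$ and $\beta$ from the term algebra to $Q$ and $E$, and $(\kappa t,\beta t)\in R$ for every term $t$. Put $\beta e=e$ for $e\in E$.

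Let $E'$ be the disjoint union of $E$ and $N$. If $e_1,\dots,e_n\in N$, write $t$ for the term $\omega(e_1,\dots,e_n)$. Define
\begin{equation*}
\omega^{E'}(e_1,\dots,e_n)=
\begin{cases}
t & \text{if all $e_i\in N$ and $t\in N$,}\\
a & \text{if all $e_i\in N$ and $t=p(z)$ with $z=(q,a)$,}\\
\omega^E(\beta e_1,\dots,\beta e_n) & \text{otherwise.}
\end{cases}
\end{equation*}
Then $E$ is a subalgebra of $E'$, and $p^{E'}(z)=a$ for $z=(q,a)\in Z$. So $a/\varrho$ is idempotent.

Let $R'\subseteq(F_\W(Z)\times Q)\times E'$ consist of the pairs $((w,q),a)$ with $w$ idempotent and $(q,a)\in R$, and the pairs $((t,\kappa t),t)$ with $t\in N$. Suppose that $((w,q),e)$ is obtained by applying $\omega$ to members of $R'$. In the first case of the definition it is a pair of the second kind. In the other two cases $w$ is idempotent, by Lemma~\ref{L:ti} or because $t\notin N$. Moreover $(q,e)\in R$. In the third case this holds because $R$ is a subalgebra. In the second it holds because $\kappa(p(z))$ is the idempotent first coordinate of $z$. So $R'$ is a subalgebra. Its fibre over an idempotent $(w,q)$ is $R[q]$. Thus $R'$ is a $\W$-cover of $E'$.
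\end{proof}

\begin{proposition}\label{P:collapse}
Assume that $\V\circ\W\neq\W$ and that $\Wo$ is nontrivial. If $A$ has a connected $\Wo$-cover, then $A$ is a subalgebra of an algebra in $\HH(\V\circ\W)$, and lies within one class of the $\W$-replica congruence of that algebra.
\end{proposition}

\begin{proof}
Let $R\leq Q\times A$ be the cover, and let $T=T(R)\leq A^2$. The maps
\begin{equation*}
\chi_1(a,a')=(a,a),\qquad \chi_2(a,a')=(a',a')
\end{equation*}
send each set $R[q]^2$ into itself. We shall build them into the operations of a larger algebra.

Choose $G_0\in\V\circ\W$ outside $\W$, and put $H=G_0/\varrho$. There are an identity $r_1=r_2$ of $\W$ and a tuple $\bg$ in $G_0$ with $r_1(\bg)\neq r_2(\bg)$. These two elements have the same image $h$ in $H$. Since $\W$ is term idempotent, $h$ is idempotent.

Let $D=F_{\Wo}(x,y)$, so that $x\neq y$ in $D$. Fix a symbol $\omega$ of arity $n\ge2$. If $\omega(x,y,\dots,y)=x$ in $D$, then $\omega(y,x,\dots,x)=y$. So there is a tuple $\mathbf d\in\{x,y\}^n$, containing both $x$ and $y$, such that $d_0=\omega(\mathbf d)\neq x$. Put
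\begin{equation*}
G=(\{x\}\times G_0)\ \cup\ ((D\setminus\{x\})\times H),
\end{equation*}
and let $\pi\colon G\to D\times H$ be the natural surjection. Give $\{x\}\times G_0$ the operations of $G_0$. On all other tuples define the operations of $G$ in any way that makes $\pi$ a homomorphism. The preimage of an idempotent under $\pi$ is a singleton or a copy of a $\varrho$-class of $G_0$ that is a subalgebra. So it lies in $\V$.

For $i=1,2$, let $\gamma_i\in G^n$ be obtained from $\mathbf d$ by replacing $x$ with $(x,r_i(\bg))$ and $y$ with $(y,h)$. Then $\gamma_1\neq\gamma_2$, and $\omega(\gamma_i)=(d_0,h)$ is an idempotent of $G$. Let $E$ be the direct product $G\times T$ with the following alteration. If a tuple has $G$-part $\gamma_i$ and $T$-part $(t_1,\dots,t_n)$, then $\omega$ takes on it the value
\begin{equation*}
\bigl((d_0,h),\ \chi_i(\omega(t_1,\dots,t_n))\bigr).
\end{equation*}
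As the maps $\chi_i$ preserve the sets $R[q]^2$, the set
\begin{equation*}
\bigl\{\,((\pi(e),q),(e,t)) \mid e\in G,\ q\in Q,\ t\in R[q]^2\,\bigr\}
\end{equation*}
is a subalgebra of $(D\times H\times Q)\times E$. Its fibre over an idempotent $(k,q)$, with $k\in D\times H$, is $\pi^{-1}(k)\times R[q]^2$. This fibre contains no altered tuple, because $\pi$ is not constant on the entries of $\gamma_i$. So it lies in $\V$, and we have a $\W$-cover of $E$.

Identify $a\in A$ with $((d_0,h),(a,a))$. Then $A$ is a subalgebra of $E$, and each of its elements lies in a fibre over an idempotent. Extend $E$ to $E'$ by Lemma~\ref{L:roots}. From now on $\varrho$ is the replica congruence of $E'$. For every $a\in A$ and every unary term $m$, we have $a\mathrel\varrho m(a)$.

Let $t=(a,a')\in T$. The subalgebra $(\{x\}\times G_0)\times T$ contains no altered tuple. Evaluating $r_1=r_2$ in it shows that the two elements
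\begin{equation*}
e_i=\bigl((x,r_i(\bg)),\ r_i(t,\dots,t)\bigr),\qquad i=1,2,
\end{equation*}
are $\varrho$-related. In $\mathbf d$, replace $x$ with $e_i$ and $y$ with $((y,h),t)$, and apply $\omega$. The two results are again $\varrho$-related. They have the form $((d_0,h),\chi_i(m_i(t)))$ for certain unary terms $m_i$. That is, they are the elements $m_1(a)$ and $m_2(a')$ of $A$. Therefore
\begin{equation*}
a\mathrel\varrho m_1(a)\mathrel\varrho m_2(a')\mathrel\varrho a'.
\end{equation*}
So $T\subseteq\varrho$. Since $R$ is connected, $A$ lies in one $\varrho$-class.
\end{proof}

We next translate closedness into a condition on terms. Let $\U$ be idempotent, and let $\Sigma$ be an equational base for $\V$. Let $\bx$ and $\by$ be disjoint lists of $n$ variables, and let $\mathbf z=(z,\dots,z)$ be $n$ copies of one further variable. Call terms $f_1,\dots,f_k$ in $3n$ variables \emph{aligned} if
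\begin{equation*}
\U\models f_1(\bx,\bx,\mathbf z)=\dots=f_k(\bx,\bx,\mathbf z).
\end{equation*}
Write $\bar f=f(\bx,\by,\by)$. Let $\Gamma_n(\Sigma,\U)$ be the congruence of the term algebra over $\bx,\by$ generated by the pairs
\begin{equation*}
\bigl(u(\bar f_1,\dots,\bar f_k),\ v(\bar f_1,\dots,\bar f_k)\bigr),
\end{equation*}
where $u=v$ is in $\Sigma$ and $f_1,\dots,f_k$ are aligned. This is an ordinary congruence; we do not close it under substitutions.

\begin{lemma}\label{L:syntax}
The variety $\V$ is $\U$-closed if and only if $(u,v)\in\Gamma_n(\Sigma,\U)$ for each identity $u(x_1,\dots,x_n)=v(x_1,\dots,x_n)$ in $\Sigma$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $B$ be the quotient of the term algebra by $\Gamma_n=\Gamma_n(\Sigma,\U)$. Let $R\leq F_\U(\bx,z)\times B$ be generated by the pairs $(x_i,x_i)$, $(x_i,y_i)$ and $(z,y_i)$. Its members are the pairs $(f(\bx,\bx,\mathbf z),\bar f)$. So each fibre satisfies $\Sigma$, by the definition of $\Gamma_n$. Any element $t(\bx,\by)$ of $B$ shares the fibre over $t(\bx,\bx)$ with $t(\by,\by)$, and the latter lies in $R[z]$. So $R$ is a connected cover. Hence $B\in\V$, which gives the condition.

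$(\Leftarrow)$ For a $\U$-cover $R\leq Q\times A$, put
\begin{equation*}
R^+=\{(q,a)\mid (p,a),(p,b),(q,b)\in R\text{ for some $p$ and $b$}\}.
\end{equation*}
This is a subalgebra containing $R$. Let $a_1,\dots,a_n\in R^+[q]$, with witnesses $p_i,b_i$. If $f_1,\dots,f_k$ are aligned, then all the elements $f_j(\ba,\bb,\bb)$ lie in the fibre of $R$ over $f_1(\mathbf p,\mathbf p,q,\dots,q)$, which belongs to $\V$. So the kernel of the homomorphism given by $x_i\mapsto a_i$, $y_i\mapsto b_i$ contains $\Gamma_n$. It follows that $R^+[q]$ satisfies $\Sigma$, and $R^+$ is a $\U$-cover.

Set $R_0=R$ and $R_{j+1}=R_j^+$. Then $R_{j+1}[q]$ contains each fibre of $R$ that meets $R_j[q]$. If $R$ is connected and $R[q]$ is nonempty, then $A$ is the union of the chain of $\V$-algebras $R_j[q]$. So $A\in\V$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\V$ be a variety with equational base $\Sigma$, and let $\W$ be a term idempotent variety with $\V\circ\W\neq\W$. The following conditions are equivalent.
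\begin{itemize}
\item[(a)] The Mal'tsev product $\V\circ\W$ is a variety.
\item[(b)] The variety $\V$ is $\Wo$-closed.
\item[(c)] For each identity $u(x_1,\dots,x_n)=v(x_1,\dots,x_n)$ in $\Sigma$, the pair $(u,v)$ lies in $\Gamma_n(\Sigma,\Wo)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:suff} and Lemma~\ref{L:syntax}, it remains to prove that (a) implies (b). Let $A$ be a nonempty algebra with a connected $\Wo$-cover. If $\Wo$ is trivial, then $A$ is a fibre, so $A\in\V$. Otherwise Proposition~\ref{P:collapse} and (a) place $A$ inside a $\varrho$-class of an algebra in $\V\circ\W$. That class contains a nonempty subalgebra, so it is itself a subalgebra and lies in $\V$. Hence $A\in\V$.
\end{proof}

\begin{corollary}
Let $\W$ and $\W_1$ be term idempotent, with $\W_1\cap\I\subseteq\W$. If $\V\circ\W$ is a variety different from $\W$, then $\V\circ\W_1$ is a variety.
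\end{corollary}

\begin{proof}
Every $(\W_1\cap\I)$-cover is a $\Wo$-cover. Apply Theorem~\ref{T:main} and Proposition~\ref{P:suff}.
\end{proof}

\section{A term condition}\label{S:terms}

We now compare $\Wo$-closedness with condition \eqref{E:M}. The first lemma adapts the idea behind \cite[Thm.~4.1]{PR2}.

\begin{lemma}\label{L:Msuff}
If there are terms satisfying \eqref{E:M}, then $\V$ is $\Wo$-closed.
\end{lemma}

\begin{proof}
Let $R\leq Q\times A$ be a connected $\Wo$-cover. Suppose that $c\in R[p]\cap R[q]$, and put $w=f(p,p,q)=g(p,q,q)$. For $a\in R[p]$ and $b\in R[q]$ we have
\begin{equation*}
a=f(a,c,c)\in R[w],\qquad b=g(c,c,b)\in R[w],
\end{equation*}
because $R[p]$ and $R[q]$ lie in $\V$. Thus two fibres that meet are contained in a single fibre. By connectedness, each finite subset of $A$ lies in a fibre. So $A\in\V$.
\end{proof}

\begin{lemma}\label{L:apart}
If no terms satisfy \eqref{E:M}, then there are an algebra $A\in\V$, a connected $\Wo$-cover $R$ of $A$, and elements $a,b\in A$ lying in no common fibre.
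\end{lemma}

\begin{proof}
Let $A=F_\V(a,b,c)$, and let $R\leq F_{\Wo}(x,y)\times A$ be generated by $(x,a)$, $(x,c)$, $(y,c)$ and $(y,b)$. Any element $t(a,b,c)$ shares the fibre over $t(x,y,x)$ with $t(c,c,c)$, which lies in $R[x]$. So $R$ is a connected cover.

If $a$ and $b$ lay in a common fibre, there would be terms $f_0,g_0$ with
\begin{gather*}
\V\models f_0(a,c,c,b)=a,\qquad \V\models g_0(a,c,c,b)=b,\\
\Wo\models f_0(x,x,y,y)=g_0(x,x,y,y).
\end{gather*}
Then $f(x,y,z)=f_0(x,y,z,z)$ and $g(x,y,z)=g_0(x,x,y,z)$ would satisfy \eqref{E:M}.
\end{proof}

\begin{proposition}\label{P:free}
If $\V$ is $\Wo$-closed and no terms satisfy \eqref{E:M}, then $\V$ satisfies no nontrivial reduced identity.
\end{proposition}

\begin{proof}
Take $A,R,a,b$ as in Lemma~\ref{L:apart}. Suppose that $u=v$ is a shortest nontrivial reduced identity of $\V$, with variables $x_1,\dots,x_k$. As $a\neq b$, the variety $\V$ is nontrivial, so $u$ and $v$ are not both variables. Hence one of them has a subterm $s=\omega(x_{i_1},\dots,x_{i_n})$. Since $s$ is reduced, we may assume that it contains $x_1$ and $x_2$.

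Let $z$ be a new variable. For a subterm $w$ of $u$ or $v$, let $w'$ be obtained by replacing every occurrence of $s$ with $z$. Substituting $s$ for $z$ recovers $w$ from $w'$. So $w'$ is reduced, and $u'$ and $v'$ are different terms. We will show that $\V\models u'=v'$, contradicting minimality.

Let $E=F_\V(x_1,\dots,x_k,z)$. In $A\times E$, put $\xi_1=(a,x_1)$, and $\xi_i=(b,x_i)$ for $i>1$. Let $B$ be the direct product $A\times E$ with one alteration: the second coordinate of $\omega(\xi_{i_1},\dots,\xi_{i_n})$ becomes $z$. First coordinates are unaffected, so the sets $R[q]\times E$ are the fibres of a subalgebra of $F_{\Wo}(x,y)\times B$. None of them contains both $\xi_1$ and $\xi_2$, so each carries the operations of the direct product and lies in $\V$. Thus $B$ has a connected $\Wo$-cover, and $B\in\V$.

We claim that, for each subterm $w$ of $u$ or $v$, the second coordinate of $w^B(\xi_1,\dots,\xi_k)$ is $w'$. This is clear for variables and for $s$. In the induction step for any other $w$, the claim can fail only if $w=\omega(w_1,\dots,w_n)$ and each $w_j$ takes the value $\xi_{i_j}$. In that event $\V\models w_j'=x_{i_j}$, by the induction hypothesis. These identities are reduced and shorter than $u=v$, so they are trivial. Then $w$ is $s$, contrary to assumption. This proves the claim.

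Since $B$ satisfies $u=v$, the claim shows that $u'$ and $v'$ are equal in $E$, as required.
\end{proof}

Combining Theorem~\ref{T:main} and Proposition~\ref{P:suff} with Lemma~\ref{L:Msuff} and Proposition~\ref{P:free} gives the first classification.

\begin{theorem}\label{T:terms}
Let $\W$ be term idempotent. If there are terms satisfying \eqref{E:M}, then $\V\circ\W$ is a variety. Conversely, if $\V\circ\W$ is a variety different from $\W$, and $\V$ satisfies a nontrivial reduced identity, then there are terms satisfying \eqref{E:M}.
\end{theorem}

\begin{corollary}\label{C:idem}
Let $\V$ and $\W$ be idempotent. Then $\V\circ\W$ is a variety if and only if $\V=\I$, or $\W=\I$, or there are terms satisfying \eqref{E:M}.
\end{corollary}

\begin{proof}
If one factor is $\I$, then the product is $\I$. If $\V$ is trivial, then \eqref{E:M} holds with $f=g=x$. In the remaining cases $\V\circ\W\neq\W$ by Lemma~\ref{L:deg}, and $\V$ satisfies a nontrivial reduced identity. So Theorem~\ref{T:terms} applies.
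\end{proof}

Hagemann and Mitschke \cite{HM73} proved that a variety is congruence $3$-permutable if and only if it satisfies all three identities in \eqref{E:M} for some terms $f,g$. So we obtain the following.

\begin{corollary}\label{C:square}
Let $\V\neq\I$ be idempotent. Then $\V\circ\V$ is a variety if and only if $\V$ is congruence $3$-permutable.
\end{corollary}

\begin{corollary}
There is an algorithm which, given finite algebras $A$ and $B$ of a finite plural type, with $B$ idempotent, decides whether $\mathsf V(A)\circ\mathsf V(B)$ is a variety.
\end{corollary}

\begin{proof}
Both varieties are locally finite, so both satisfy nontrivial reduced identities. Since $\I$ satisfies none, $\mathsf V(B)\neq\I$. As in Corollary~\ref{C:idem}, the product is a variety exactly when \eqref{E:M} holds. This can be checked by listing the ternary term operations of $A\times B$.
\end{proof}

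\section{The Mal'tsev product $\V\circ\Sl$}\label{S:S}

For semilattice sums we can classify all varieties $\V$, including those without nontrivial reduced identities. By Lemma~\ref{L:deg}, $\V\circ\Sl=\Sl$ only for the trivial variety, which is $\Sl$-closed. So Theorem~\ref{T:main} shows that $\V\circ\Sl$ is a variety if and only if $\V$ is $\Sl$-closed.

\begin{definition}
A unary term $s$ is a \emph{core term} of $\V$ if $\V\models t(x,y)=s(x)$ for some term $t$ in which both $x$ and $y$ occur. The \emph{core} $C(A)$ of an algebra $A$ is the subalgebra generated by all values of core terms in $A$.
\end{definition}

A regular variety has no core terms, and then all cores are empty. An irregular variety always has a core term. Indeed, if $y$ occurs on only one side of one of its identities, substitute $\omega(x,y,\dots,y)$ for $y$, with $\omega$ non-unary, and $x$ for all other variables. The variety is strongly irregular precisely when $x$ is a core term, and then $C(A)=A$.

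\begin{lemma}\label{L:core}
If $A$ has a connected $\Sl$-cover, then $C(A)$ and all one-generated subalgebras of $A$ lie in $\V$.
\end{lemma}

\begin{proof}
Let $R\leq Q\times A$ be the cover. Each one-generated subalgebra lies in a fibre, and so in $\V$. Call $q_0,\dots,q_m$ a \emph{walk} if $R[q_{i-1}]$ meets $R[q_i]$ for each $i$. We claim that for such a walk, for $a\in R[q_0]$, and for a core term $s$,
\begin{equation}\label{E:walk}
s(a)\in R[q_0q_1\cdots q_m].
\end{equation}
This is clear for $m=0$. For $m>0$, choose $b\in R[q_0]\cap R[q_1]$. Then $s(b)\in R[q_0]$, and also $s(b)\in R[q_1\cdots q_m]$ by induction. Let $\V\models t(x,y)=s(x)$, with both variables occurring in $t$. Since $R[q_0]\in\V$, we have $s(a)=t(a,s(b))$. This element lies in the fibre over $t(q_0,q_1\cdots q_m)=q_0q_1\cdots q_m$, which proves \eqref{E:walk}.

Now let $a_1,\dots,a_k\in A$, and let $s_1,\dots,s_k$ be core terms. There is a walk whose fibres contain all the $a_i$. Let $q$ be the product of its members. For each $i$, we may start at a fibre containing $a_i$, follow the walk to its end, and then go back to its beginning. This new walk also has product $q$, so $s_i(a_i)\in R[q]$. Hence each finitely generated subalgebra of $C(A)$ lies in a fibre, and $C(A)\in\V$.
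\end{proof}

For the converse we build members of $\V$ one layer at a time.

\begin{lemma}\label{L:layer}
Let $\V$ be $\Sl$-closed. Let $A$ be the union of a subalgebra $B\in\V$ and subalgebras $G_i\in\V$, for $i\in I$, each of which meets $B$. Assume that the sets $G_i\setminus B$ are pairwise disjoint, and that $\omega(a_1,\dots,a_n)\in B$ unless all the $a_j$ lie in one of these sets. Then $A\in\V$.
\end{lemma}

\begin{proof}
Let $Q=I\cup\{0\}$ be the semilattice in which the product of any two different elements is the new element $0$. The fibres $R[0]=B$ and $R[i]=G_i$ define a subalgebra $R\leq Q\times A$, which is a connected $\Sl$-cover.
\end{proof}

A \emph{sink} of an algebra is a nonempty subset that contains $\omega(a_1,\dots,a_n)$ whenever it contains one of the $a_j$.

\begin{proposition}\label{P:layers}
Let $\V$ be $\Sl$-closed, and let $C\in\V$ be a nonempty subalgebra of $A$. Assume that each $a\in A$ lies in a subalgebra $G_a\in\V$ having a sink $J_a\subseteq C$. Then $A\in\V$.
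\end{proposition}

\begin{proof}
Let $\hat A$ be the disjoint union of $C$ and the set of triples $(k,a,g)$ with $k\geq1$, $a\in A$ and $g\in G_a\setminus J_a$. Such a triple has \emph{level} $k$, and the elements of $C$ have level $0$. Let $\pi\colon\hat A\to A$ fix $C$ pointwise and send $(k,a,g)$ to $g$. Let $\iota_{k,a}\colon G_a\to\hat A$ fix $J_a$ pointwise and send any other $g$ to $(k,a,g)$. Denote its image by $G_{k,a}$.

Fix $c_0\in C$. Given $e_1,\dots,e_n\in\hat A$, put $b=\omega(\pi e_1,\dots,\pi e_n)$, and define $\omega(e_1,\dots,e_n)$ as follows.
\begin{itemize}
\item[(i)] If all the $e_j$ lie in $C$, the value is $b$.
\item[(ii)] If they do not, but all lie in some (necessarily unique) $G_{k,a}$, the value is $\iota_{k,a}(b)$.
\item[(iii)] Otherwise let $k$ be the least positive level of an $e_j$. The value is $\iota_{k-1,b}(b)$ if $k>1$, and $c_0$ if $k=1$.
\end{itemize}
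Then $C$ is a subalgebra of $\hat A$, and each $\iota_{k,a}$ is an embedding. The elements of level at most $k$ form a subalgebra $\hat A_k$.

For $k\geq1$, the algebra $\hat A_k$ is the union of $\hat A_{k-1}$ and the subalgebras $G_{k,a}$. We have $G_{k,a}\cap\hat A_{k-1}=J_a$, and the sets $G_{k,a}\setminus J_a$ are pairwise disjoint. If the arguments of an operation lie in $\hat A_k$ and its value has level $k$, then rule (ii) was used with some $G_{k,a}$. Since $J_a$ is a sink, all the arguments then lie in $G_{k,a}\setminus J_a$. So Lemma~\ref{L:layer} applies. As $\hat A_0=C\in\V$, induction gives $\hat A_k\in\V$ for all $k$.

Let $u=v$ be an identity of $\V$ whose sides have height at most $h$, where variables have height $0$. Given a tuple $\ba$ in $A$, put $e_i=\iota_{h+1,a_i}(a_i)$. We claim that for each term $w$ of height $d\leq h$, the element $w(\be)$ has level $0$ or level at least $h+1-d$, and $\pi(w(\be))=w(\ba)$. This follows by induction on $d$. Indeed, the positive levels of the arguments are at least $h+2-d\geq2$, so the case $k=1$ of rule (iii) never arises. Since $\hat A_{h+1}\in\V$, we have $u(\be)=v(\be)$. Applying $\pi$ gives $u(\ba)=v(\ba)$.
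\end{proof}

\begin{theorem}\label{T:S}
For any variety $\V$ of a plural type, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The Mal'tsev product $\V\circ\Sl$ is a variety.
\item[(b)] An algebra belongs to $\V$ whenever its core and all its one-generated subalgebras do.
\item[(c)] The variety $\V$ has an equational base in which each identity either involves only one variable or has the form
\begin{equation}\label{E:coreid}
u(s_1(x_1),\dots,s_k(x_k))=v(s_1(x_1),\dots,s_k(x_k)),
\end{equation}
where $\V\models u=v$ and $s_1,\dots,s_k$ are core terms.
\end{itemize}
\end{theorem}

\begin{proof}
An algebra satisfies the one-variable identities of $\V$ exactly when its one-generated subalgebras lie in $\V$. It satisfies all the identities \eqref{E:coreid} exactly when its core lies in $\V$, because elements of the core are terms in values of core terms. So (b) and (c) are equivalent. By Lemma~\ref{L:core}, condition (b) implies that $\V$ is $\Sl$-closed, which gives (a).

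Assume (a), so that $\V$ is $\Sl$-closed. Let $A$ be a nonempty algebra whose core and one-generated subalgebras lie in $\V$. Let $G_a$ be the subalgebra generated by $a$.

If $\V$ is irregular, put $J_a=\{s(a)\mid s\text{ is a core term}\}$. For unary terms $m_1,\dots,m_n$, one of which is a core term, $\omega(m_1,\dots,m_n)$ is again a core term. So $J_a$ is a sink of $G_a$, and Proposition~\ref{P:layers} applies with $C=C(A)$.

If $\V$ is regular, adjoin an absorbing element $0$ to $A$. This preserves regular identities, so each $G_a\cup\{0\}$ lies in $\V$. It has the sink $\{0\}$. So Proposition~\ref{P:layers} applies to $A\cup\{0\}$ with $C=\{0\}$.

In both cases $A\in\V$, which proves (b).
\end{proof}

\begin{corollary}\label{C:regular}
Let $\V$ be regular. Then $\V\circ\Sl$ is a variety if and only if $\V$ is defined by identities in one variable. In that case $\V\circ\Sl=\V$.
\end{corollary}

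\begin{proof}
There are no core terms, so the first assertion is Theorem~\ref{T:S}. For the second, each element of a semilattice sum lies in a summand. So $\V\circ\Sl$ satisfies the one-variable identities of $\V$.
\end{proof}

For most familiar varieties, the hypothesis of \cite[Thm.~5.3]{BPR} turns out to be necessary.

\begin{corollary}\label{C:converse}
Let $\V$ satisfy a nontrivial reduced identity. Then $\V\circ\Sl$ is a variety if and only if $\V$ is strongly irregular.
\end{corollary}

\begin{proof}
If $x$ is a core term, then every base satisfies Theorem~\ref{T:S}(c). Conversely, let $\V\circ\Sl$ be a variety. A trivial variety is strongly irregular, so assume that $\V$ is nontrivial. Lemma~\ref{L:deg} and Theorem~\ref{T:terms} provide terms satisfying \eqref{E:M}, and $f(x,x,y)=g(x,y,y)$ is regular. So $f$ contains its second or third variable, or $g$ contains its first or second. As $\V$ is nontrivial, $f(x,y,y)$ contains $x$ and $g(x,x,y)$ contains $y$. Hence one of the identities $f(x,y,y)=x$ and $g(x,x,y)=y$ makes $\V$ strongly irregular.
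\end{proof}

The base for $\V\circ\Sl$ constructed in \cite{BPR} is infinite even when $\V$ is finitely based. A finite base does exist.

\begin{corollary}
Let the type be finite, and let $\V\circ\Sl$ be a variety. Then $\V\circ\Sl$ is finitely based if and only if $\V$ is.
\end{corollary}

\begin{proof}
For regular $\V$, use Corollary~\ref{C:regular}. Otherwise let $\V\models t(x,y)=s(x)$, with both variables occurring in $t$. A semilattice satisfying this identity is trivial. So the identity defines $\V$ within $\V\circ\Sl$, which proves one implication.

In any member of $\V\circ\Sl$, the congruence $\varrho$ is the relation
\begin{equation*}
\{(a,b)\mid t(a,b)=s(a)\text{ and }t(b,a)=s(b)\}.
\end{equation*}
Indeed, these equalities hold within each class, and they force $a/\varrho=b/\varrho$ in the semilattice quotient. Thus $\V\circ\Sl$ consists of the algebras in which this relation is a congruence, with quotient in $\Sl$ and classes in $\V$. If $\V$ is finitely based, then this is expressed by finitely many first-order sentences. By compactness, they follow from finitely many identities of the variety $\V\circ\Sl$.
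\end{proof}

\section{Examples and counterexamples}\label{S:ex}

\begin{example}[\textbf{Regular varieties}]
Problem~4.16 of \cite{BPR} asks whether $\V\circ\Sl$ fails to be a variety for every proper regular variety $\V$ of groupoids. Corollary~\ref{C:regular} lists all the exceptions. They are the varieties defined by one-variable identities, such as $xx=x$ or $x(xx)=(xx)x$.
\end{example}

\begin{example}[\textbf{Irregular varieties}]\label{Ex:irr}
Problem~5.5 of \cite{BPR} concerns irregular varieties that are not strongly irregular. Constant semigroups show that $\V\circ\Sl$ need not be a variety in this case \cite[\S5]{PR2}. By Corollary~\ref{C:converse}, it is never a variety if such a $\V$ is locally finite or consists of semigroups.

However, the other outcome also occurs. Let $\V$ be the variety of groupoids defined by $xx=yy$. It contains the two-element constant semigroup, so it is not strongly irregular. The term $xx$ is a core term, since $\V\models(xy)(xy)=xx$. The identities
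\begin{equation*}
(xx)(xx)=xx,\qquad (xx)(xx)=(yy)(yy)
\end{equation*}
form a base as in Theorem~\ref{T:S}(c). So $\V\circ\Sl$ is a variety. This also shows that the assumption about reduced identities cannot be dropped from Theorem~\ref{T:terms}.
\end{example}

\begin{example}[\textbf{Commutative groupoids}]
Let $\mathcal{CG}$ be the variety of commutative groupoids. Problem~4.15 of \cite{BPR} asks whether $\mathcal{CG}\circ\Sl$ is axiomatized by the identities $r_1r_2=r_2r_1$, where $r_1$ and $r_2$ contain the same variables, together with
\begin{equation*}
(zx=x\ \&\ zy=y\ \&\ xz=yz)\rightarrow(xy=yx).
\end{equation*}
It is not. Consider $\{a,b,c,0\}$, with $ab=c$ and all other products equal to $0$. Neither $a$ nor $b$ is a product. So $r_1r_2$ can be nonzero only if $r_1$ and $r_2$ are different variables, and the identities hold. The quasi-identity holds because $zx=x$ forces $x=0$. All squares are $0$, so the semilattice replica is trivial. Since $ab\neq ba$, the groupoid is not in $\mathcal{CG}\circ\Sl$.
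\end{example}

\begin{example}[\textbf{Lattices and bands}]
Each nontrivial variety $\V$ of lattices or of bands contains an algebra on $\{0,1\}$ with monotone operations. Terms satisfying \eqref{E:M} with $\W=\V$ would give
\begin{equation*}
1=f(1,0,0)\leq f(1,1,0)=g(1,0,0)\leq g(1,1,0)=0.
\end{equation*}
By Corollary~\ref{C:idem}, $\V\circ\V$ is not a variety.
\end{example}

\begin{example}[\textbf{Implication algebras}]\label{Ex:impl}
The following operations come from Mitschke's $3$-permutable variety of implication algebras \cite{Mi71}. Let $\V$ be generated by $\{0,1\}$ with the basic operations
\begin{equation*}
f(x,y,z)=(z\to y)\to x,\qquad g(x,y,z)=(x\to y)\to z.
\end{equation*}
They are idempotent and satisfy \eqref{E:M} with $\W=\V$. So $\V\circ\V$ is a variety. On the other hand, \eqref{E:PR} with $\W=\V$ would provide a Mal'tsev term. There is none, because both operations preserve the relation $\{(0,1),(1,1),(1,0)\}$, while a Mal'tsev operation sends these three pairs to $(0,0)$. Thus \eqref{E:PR} is not a necessary condition, even for idempotent varieties.
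\end{example}

\section{Concluding remarks and the problem of an arbitrary second factor}

Theorem~\ref{T:main} and Lemma~\ref{L:deg} cover every product $\V\circ\W$ of a plural type with $\W$ idempotent. The criterion takes an explicit form when $\W=\Sl$, and when $\V$ satisfies a nontrivial reduced identity. Outside these cases we have no simpler general description than conditions (b) and (c) of Theorem~\ref{T:main}. Example~\ref{Ex:irr} shows that no condition inherited by subvarieties of $\V$ can serve: the variety defined by $xx=yy$ is $\Sl$-closed, while its subvariety of constant semigroups is not.

Our arguments do not treat second factors that fail to be term idempotent, such as varieties of groups. For these, a replica class that is a subalgebra may be held together by fibres over non-idempotent elements, and the proof of Proposition~\ref{P:suff} breaks down.

\begin{problem}
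Characterize the pairs $\V,\W$, with $\W$ not term idempotent, for which $\V\circ\W$ is a variety.
\end{problem}

Finally, all our necessary conditions concern the product taken in the class of all $\Om$-algebras. They do not carry over to relative products, since the altered algebras used above need not remain in a given ambient variety.

\begin{thebibliography}{99}

\bibitem{CB12}
Bergman, C.:
Universal Algebra. Fundamentals and Selected Topics.
CRC Press, Boca Raton (2012)

\bibitem{B20}
Bergman, C.:
Joins and Maltsev products of congruence permutable varieties.
Algebra Universalis \textbf{81} (2020)

\bibitem{BPR}
Bergman, C., Penza, T., Romanowska, A.B.:
Semilattice sums of algebras and Mal'tsev products of varieties.
Algebra Universalis \textbf{81} (2020). arXiv:2603.29747

\bibitem{HM73}
Hagemann, J., Mitschke, A.:
On $n$-permutable congruences.
Algebra Universalis \textbf{3}, 8--12 (1973)

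\bibitem{M67}
Mal'tsev, A.I.:
Multiplication of classes of algebraic systems.
Sibirsk. Mat. Zh. \textbf{8}, 346--365 (1967) (Russian)

\bibitem{Mi71}
Mitschke, A.:
Implication algebras are $3$-permutable and $3$-distributive.
Algebra Universalis \textbf{1}, 182--186 (1971)

\bibitem{P23}
Penza, T.:
Sufficient conditions for a Maltsev product of two varieties to be a variety.
Ph.D. thesis, Warsaw University of Technology (2023)

\bibitem{PR1}
Penza, T., Romanowska, A.B.:
Mal'tsev products of varieties, I.
Algebra Universalis \textbf{82} (2021). arXiv:2404.08841

\bibitem{PR2}
Penza, T., Romanowska, A.B.:
Mal'tsev products of varieties, II.
Algebra Universalis \textbf{83} (2022). arXiv:2404.08843

\bibitem{RS02}
Romanowska, A., Smith, J.D.H.:
Modes.
World Scientific, Singapore (2002)

\end{thebibliography}

\end{document}
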